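# Universal lightest-mass suppression and a threshold for weaker Majorana cancellation in Froggatt–Nielsen textures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random flavour texture predicts neutrinoless double-beta decay through the density it assigns to the light mass matrix. Yu and Zhou found numerically, in two Froggatt–Nielsen textures, that a three-right-handed-neutrino seesaw lowers the lightest mass and weakens destructive solar-pair interference relative to direct coefficients. We derive the Gaussian seesaw density for arbitrary charges as a three-dimensional integral depending on three invariants. The mass suppression proves universal. For Gaussian, truncated-normal and log-normal coefficients, with lepton data imposed, the direct-to-seesaw ratio of lightest-mass quantiles diverges in the lower tail. The weakening instead obeys an exact threshold. For Gaussian coefficients and a vanishing lightest mass, the two heavier states always interfere less in the seesaw, whereas the normal-ordering solar pair can respond in either direction. With charges $(1,0,0)$, unrotated charged leptons and a small lightest mass, its mean cancellation is weaker for hierarchy parameter $\epsilon\le0.15$ and stronger for $\epsilon\ge0.30$. Near anarchy it can be more than six times stronger.

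## I. Introduction

The rate of neutrinoless double-beta decay depends on three parameters that oscillations leave open: the lightest mass and two Majorana phases. A flavour model with random coefficients gives them a joint distribution. It thereby predicts both the sizes of the terms in the decay amplitude and their interference.

In Froggatt–Nielsen (FN) models [1], charges fix the powers of a small parameter, and the remaining coefficients can be treated statistically, as in neutrino anarchy [2,3]. Such ensembles favour effective masses of a few meV [4,5]. Buchmüller, Domcke and Schmitz found a preference for opposing solar-pair contributions and explained it in a one-phase example [4]. Direct and seesaw generation were compared in refs. [6,7].

Yu and Zhou [8] recently isolated the effect of the generator at fixed charges. In their benchmark, the seesaw lowers the median lightest mass by a factor of 3.2 and raises the median effective mass by 13%. They locate the interference change in weaker cancellation within the solar pair. These results come from sampling two textures. We ask which of them hold for every texture, and what decides the others.

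The main obstacle is the seesaw density. Fortin, Giasson and Marleau expressed it, for equal charges, as a nine-dimensional integral [9,10], and ref. [11] studied it by sampling. We reduce it to a form that displays both the small-mass singularity and the phase dependence. The singularity makes the mass suppression general. The phase dependence contains two competing terms, so that weaker cancellation holds only below a threshold.

Section II gives the density, section III treats the lightest mass, and section IV the interference. Section V turns to effective-mass reconstruction and the scope of the results. The appendices contain the proofs. No simulation is used.

## II. Two generators and three invariants

### A. Matrices, charges and physical observables

We use the model of ref. [8],

$$
M=m_0D_LCD_L,\qquad D_L=\operatorname{diag}(\lambda^{q_1},\lambda^{q_2},\lambda^{q_3}),\tag{1}
$$

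with $0<\lambda<1$ and the smallest charge shifted to zero. In the direct model, the complex symmetric matrix $C$ has independent entries. In the seesaw model, $C=YR^{-1}Y^T$, where $Y$ and the symmetric $R$ are $3\times3$ matrices with independent entries.

The charged-lepton rotation $U_e$ is independent of these coefficients before oscillation data are imposed. Its law $\pi$ is arbitrary and may include a condition on the charged masses. Write

$$
U_e^TMU_e=U^*\operatorname{diag}(m_k)U^\dagger,\qquad U=V\operatorname{diag}(e^{i\alpha_k/2}),
$$

with the first row of $V$ non-negative. With $A_k=m_k|U_{ek}|^2$ and $\alpha_{kl}=\alpha_k-\alpha_l$, the effective mass and the pair interferences are

$$
m_{\beta\beta}=\Big|\sum_kA_ke^{i\alpha_k}\Big|,\qquad I_{kl}=2A_kA_l\cos\alpha_{kl}.\tag{2}
$$

A *slice* is a fixed choice of masses and $V$. The sorted masses are $m_{\min},m_{\rm mid},m_{\max}$, and NO and IO denote normal and inverted ordering.

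The coefficient matrix is $H=m_0C=B\operatorname{diag}(m_ke^{-i\alpha_k})B^T$, where $B=D_L^{-1}U_e^*V^*$. Its invariants are defined by

$$
\det(t+H^\dagger H)=t^3+e_1t^2+e_2t+e_3 .
$$

Let $G=B^\dagger B$, with adjugate $\widetilde G$. Evaluating $e_1=\operatorname{Tr}H^\dagger H$ and $e_2=e_3\operatorname{Tr}(H^\dagger H)^{-1}$ gives

$$
\begin{aligned}
e_1&=\sum_{k,l}m_km_l\,G_{kl}^2\,e^{i\alpha_{kl}},\\
e_2&=\sum_{k,l}\frac{(m_1m_2m_3)^2}{m_km_l}\,\widetilde G_{kl}^2\,e^{i\alpha_{kl}},\\
e_3&=(m_1m_2m_3)^2(\det D_L)^{-4}.
\end{aligned}\tag{3}
$$

The first and third expressions appear in ref. [8]. Only $e_1$ and $e_2$ depend on the phases.

### B. The exact Gaussian densities

Except in section III B, each primitive matrix $X$ has density proportional to $\exp(-\operatorname{Tr}X^\dagger X)$. The scale has measure $dm_0/m_0$, with its endpoints removed. The direct density of $H$ is then

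$$
F_{\rm dir}\propto\int dm_0\,m_0^{-13}e^{-e_1/m_0^2}\propto e_1^{-6}.\tag{4}
$$

Appendix A shows that the seesaw density at fixed scale is

$$
f_{\rm SS}(C)\propto\frac1{|\det C|}\Big\langle\prod_{a=1}^7\det(4w_a+C^\dagger C)^{-1/2}\Big\rangle_w.\tag{5}
$$

Here the $w_a>0$ have density proportional to $\prod_{a<b}|w_a-w_b|\prod_ae^{-w_a}$. Integrating over the scale gives $F_{\rm SS}\propto e_3^{-1/2}\Psi$, with

$$
\Psi=\int_0^1\! d\beta\int_0^\infty\! d\omega\int_0^\infty\! du\;
\frac{\beta^{-1/2}(1-\beta)^2\,\omega^{5/2}(1+\omega)^{-9/2}\,u^{7/2}}
{\left[1+(1-\beta)\omega+e_1u+e_2u^2+e_3u^3/\beta\right]^{7/2}} .\tag{6}
$$

The function $\Psi$ is positive and continuous up to $e_3=0$, and it decreases in each invariant. The charges and the charged rotation enter only through eq. (3). On a slice, the joint law of the phases and the rotation is proportional to $F\,d\alpha\,d\pi(U_e)$.

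The comparison is controlled by the local exponents $\nu_j=-\partial\ln F_{\rm SS}/\partial\ln e_j$. Their direct counterparts are $(6,0,0)$. Appendix A 3 proves that

$$
\nu_1+2\nu_2+3\nu_3=6,\qquad 0<\nu_1<3,\qquad 0<\nu_2<\tfrac94,\qquad \nu_3\ge\tfrac12 ,\tag{7}
$$

and that $\nu_2$ has a positive universal lower bound. At $e_3=0$,

$$
\nu_3=\tfrac12,\qquad \nu_2>1,\qquad \nu_1=\tfrac92-2\nu_2<\tfrac52 .\tag{8}
$$

The seesaw thus removes more than half of the exponent of $e_1$. The part moved to $e_3$ suppresses the lightest mass, and the part moved to $e_2$ creates a new phase preference.

## III. Suppression of the lightest mass

### A. The lower edge of the spectrum

At fixed splittings, the Takagi volume $\prod_km_k\prod_{k<l}|m_k^2-m_l^2|\,d^3m$ reduces to $m_{\min}\,dm_{\min}$. At fixed splittings and mixing, therefore,

$$
p_{\rm dir}(m_{\min})\propto m_{\min}\,\overline{e_1^{-6}},\qquad
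p_{\rm SS}(m_{\min})\propto\frac{\overline{\Psi}}{m_{\rm mid}m_{\max}},\tag{9}
$$

where the bar averages over uniform phases and $\pi$. The direct density vanishes linearly at zero mass. In the seesaw, the inverse determinant cancels this zero and leaves a positive limit. The direct-to-seesaw ratio of $p$-quantiles consequently grows as $p^{-1/2}$ when $p\to0$, for all charges and both orderings.

Equation (5) also corrects ref. [9], which inferred that the seesaw density vanishes at zero mass, as $m^{14}$ for complex $3\times3$ matrices. That estimate makes all Dirac singular values small together. Only one needs to be small.

### B. Non-Gaussian coefficients

Yu and Zhou attribute the suppression to Dirac matrices near rank two [8]. This mechanism can be proved without Gaussianity. Assume that:

1. each entry has a Cartesian density that is continuous and positive for $z\neq0$, is at most a constant times $1/|z|$, and has all moments finite;
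2. $m_0$ lies in a compact subinterval of $(0,\infty)$;
3. the oscillation likelihood $L$ is bounded, is locally bounded away from zero within the chosen ordering, and is at most a constant times $\Delta m_{21}^2$.

These conditions cover the truncated-normal, log-normal and Gaussian ensembles of ref. [8], with its log-uniform scale and its likelihood. For any charges, any $\pi$ and every $0<\sigma<1$, appendix B gives positive constants such that the posteriors satisfy

$$
P_{\rm SS}(m_{\min}<x)\ge c\,x,\qquad P_{\rm dir}(m_{\min}<x)\le c_\sigma x^{1+\sigma}\tag{10}
$$

for small $x$. The quantile ratio therefore diverges faster than $p^{-a}$ for every $a<1/2$.

### C. The typical suppression factor

The bulk of the Gaussian prior can be compared exactly when $q_1>q_2>q_3=0$. As $\lambda\to0$, the rescaled ratio $\lambda^{-2q_1}m_{\min}/m_{\max}$ tends to $r=|C_{33}(C^{-1})_{11}|^{-1}$. Appendix B 3 gives the equality in distribution

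$$
r_{\rm SS}\overset{d}{=}\frac{\gamma_1}{\gamma_3}\,r_{\rm dir},\tag{11}
$$

where $\gamma_n$ is a gamma variable of shape $n$ and the three variables on the right are independent. Before conditioning, the seesaw lowers the geometric mean of $r$ by exactly $e^{3/2}\simeq4.5$, whatever the three distinct charges are.

## IV. Conditional interference at a fixed spectrum

### A. A threshold for weaker cancellation

At fixed $U_e$ on a slice, eq. (3) gives

$$
d\ln F=-\sum_{k<l}\operatorname{Re}\big(K_{kl}\,de^{i\alpha_{kl}}\big).
$$

The coupling $K_{kl}$ measures how strongly the density orients the pair. The direct value is $12m_km_lG_{kl}^2/e_1$. With $n$ the remaining index,

$$
\frac{K^{\rm SS}_{kl}}{K^{\rm dir}_{kl}}=\frac{\nu_1+\nu_2\,\xi_{kl}}6,\qquad
\xi_{kl}=\frac{m_n^2e_1}{e_2}\,\frac{\widetilde G_{kl}^2}{G_{kl}^2}.\tag{12}
$$

When $\xi_{kl}$ is real and positive, the seesaw coupling is weaker if and only if

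$$
\xi_{kl}<\xi_*\equiv2+\frac{3\nu_3}{\nu_2}.\tag{13}
$$

By eqs. (7) and (8), $\xi_*$ exceeds $8/3$, has a universal upper bound, and is below $7/2$ at zero lightest mass. For complex $\xi_{kl}$, the condition $|\xi_{kl}|\le8/3$ still ensures a weaker coupling.

The second texture of ref. [8] has charges $(1,0,0)$, with $\lambda$ denoted by $\epsilon$. Put $\kappa=\epsilon^{-2}-1$ and $v_k=(U_eV)_{1k}$. Then $G_{kl}=\delta_{kl}+\kappa v_kv_l^*$, and $\widetilde G_{kl}=-G_{kl}$ off the diagonal. Hence $\xi_{kl}=m_n^2e_1/e_2$ for every charged rotation.

If the pair contains the heaviest state, then $\xi_{kl}\le2$ (appendix C 1), and

$$
K^{\rm SS}_{kl}/K^{\rm dir}_{kl}\le1-\nu_3/2\le\tfrac34 .\tag{14}
$$

This includes the IO solar pair. The only exception is the NO solar pair, for which $m_n=m_3$ can make $\xi_{12}$ large.

Three couplings compete for two relative phases, so eq. (13) alone does not order the mean interferences. We now pass from couplings to distributions and means.

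### B. The two heavier states

Let $m_{\min}\to0$, with arbitrary charges and any fixed $U_e$. Then $e_2$ becomes phase independent. If $k,l$ are the heavier states and $G_{kl}\neq0$, the invariant $e_1$ increases linearly with $\cos\psi$, where $\psi=\alpha_{kl}+2\arg G_{kl}$.

The direct weight falls with exponent 6, and the seesaw weight with an exponent between 0 and $5/2$. It follows that

$$
(\cos\psi)_{\rm dir}\prec(\cos\psi)_{\rm SS}\prec(\cos\psi)_{\rm flat},\tag{15}
$$

where $\prec$ orders all quantiles and "flat" denotes uniform phases. Since $\langle I_{kl}\rangle=2A_kA_l\cos(2\arg G_{kl})\langle\cos\psi\rangle$, the seesaw keeps the sign of this interference and reduces its magnitude.

### C. The solar pair in normal ordering

Take charges $(1,0,0)$ and $U_e=1$. We use the oscillation inputs of the slices in ref. [8], rounded to

$$
\begin{gathered}
\Delta m^2_{21}=75.364\ {\rm meV}^2,\qquad \Delta m^2_{31}=2528.9\ {\rm meV}^2,\\
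\sin^2\theta_{12}=0.311225,\qquad \sin^2\theta_{13}=0.022532 .
\end{gathered}\tag{16}
$$

With both phases integrated, each generator $g$ gives

$$
\langle I_{12}\rangle_g=-2\kappa^2A_1^2A_2\,\Lambda_g+o(m_1^2),\qquad \Lambda_g>0 .\tag{17}
$$

The mean interference is thus destructive in both models. Appendix C 2 proves that their order reverses:

$$
\begin{aligned}
\Lambda_{\rm SS}&<\Lambda_{\rm dir}&&\text{for }0<\epsilon\le0.15,\\
\Lambda_{\rm SS}&>\Lambda_{\rm dir}&&\text{for }0.30\le\epsilon<1\text{ and for }\epsilon=0.27 .
\end{aligned}\tag{18}
$$

For a steep texture, the reduced exponent of $e_1$ dominates. For a mild texture, $e_1$ is mostly supplied by the heaviest state, so the direct density hardly responds to the solar phase. The seesaw still responds through $e_2$, in which that state is approximately an overall factor.

The value $\epsilon=0.27$ is the one used in ref. [8]. The weaker cancellation reported there for this texture must therefore depend on the charged rotation or on a non-negligible $m_1$.

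### D. Mild hierarchies with the charged rotation integrated

The reversal does not require an unrotated charged sector or special charges. Let $\lambda\to1$ on any slice, integrate over $U_e$, and define

$$
X=V^TU_e^T\operatorname{diag}(q_i)U_e^*V^* .
$$

Provided the $\pi$-average of $\operatorname{Re}X_{kl}^2$ stays away from zero, appendix C 3 gives

$$
\frac{\langle I_{kl}\rangle_{\rm SS}}{\langle I_{kl}\rangle_{\rm dir}}\longrightarrow
\frac16\Big(\nu_1+\nu_2\frac{m_n^2e_1}{e_2}\Big),\tag{19}
$$

evaluated at $H=\operatorname{diag}(m_k)$. This limit depends only on the masses.

It is at most $3/4$ for a pair containing the heaviest state. For the NO solar pair, $m_3^2e_1/e_2\ge m_3^2/(m_1^2+m_2^2)$. The limit therefore exceeds one, at any $m_1/m_2$, once the atmospheric scale is sufficiently separated. For the splittings in eq. (16) and $m_1\to0$, we have $m_3^2e_1/e_2=34.56$. Equations (7) and (8) then place the ratio between 6.1 and 13.

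## V. Consequences for effective-mass prediction

### A. The direction of the flat-phase bias

Yu and Zhou found that uniform phases raise the median effective mass [8]. For charges $(1,0,0)$ and $U_e=1$, we can prove this direction for the whole distribution. Equations (3) and (4) give

$$
F_{\rm dir}\propto\Big[\sum_km_k^2\big(1+2\kappa|U_{ek}|^2\big)+\kappa^2m_{\beta\beta}^2\Big]^{-6}.\tag{20}
$$

On each slice this weight decreases with $m_{\beta\beta}$. Averaging over slices preserves the resulting order. For any phase-independent data, uniform replacement can therefore only raise each quantile of the direct prediction.

The seesaw lies between the two,

$$
(m_{\beta\beta})_{\rm dir}\prec(m_{\beta\beta})_{\rm SS}\prec(m_{\beta\beta})_{\rm flat},\tag{21}
$$

in each of the following cases (appendix C 1):

- $m_{\min}\to0$, in either ordering and for any $\epsilon$;
- $\theta_{13}=0$ in IO, for any masses and any $\epsilon$;
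- $\theta_{13}=0$ in NO, for any $m_1>0$ and $\epsilon\le0.177$, with the other inputs of eq. (16).

The order persists when the three phase laws act on a common distribution of such slices.

### B. Scope of the comparison

Equation (10) applies to the full truncated-normal benchmark of ref. [8]. The phase results require Gaussian neutrino coefficients, and we do not derive that benchmark's median shifts.

At finite hierarchy, our phase inequalities hold at fixed $U_e$. The two generators weight rotations differently, so these inequalities need not survive the average over $U_e$. We have not determined the sign of that averaged solar contrast outside the limit of section IV D. Equation (6) reduces the question to an integral over the rotation and two phases of a known function.

## VI. Conclusions

The lighter first state and the weaker cancellation come from different factors of the seesaw density. The first comes from an inverse determinant. It holds in the lower tail for every charge assignment and a broad class of coefficient laws, with lepton data imposed.

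The second reflects a competition between the trace of $H^\dagger H$ and the trace of its adjugate, decided by eq. (13). For Gaussian coefficients and a vanishing lightest mass, the two heavier states interfere less in the seesaw for all charges. The NO solar pair can cancel either less or more, even within one charge assignment. Its response is therefore a property of the texture as well as of the generator.

## Appendix A: The seesaw density

### 1. Integrating out the Dirac matrix

We start from the Jacobian used in refs. [8,9] and apply a Gaussian linearization familiar from random-matrix dualities [12]. The Wishart and Takagi densities used below are standard [13].

At fixed $Y$, the map $C\mapsto R=Y^TC^{-1}Y$ has real Jacobian $|\det Y|^8|\det C|^{-8}$. With $\|\cdot\|$ the Frobenius norm,

$$
f_{\rm SS}(C)\propto|\det C|^{-8}\,\Big\langle|\det Y|^8e^{-\|Y^TC^{-1}Y\|^2}\Big\rangle_Y .
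$$

The integrand depends on $Y$ only through $W=YY^\dagger$. For a $3\times n$ complex Gaussian matrix, $W$ has density proportional to $(\det W)^{n-3}e^{-\operatorname{Tr}W}$. The factor $|\det Y|^8=(\det W)^4$ therefore changes $n=3$ to $n=7$.

Let $Z$ be a $3\times7$ complex Gaussian matrix and $S$ an independent $7\times7$ complex symmetric Gaussian matrix. Then

$$
f_{\rm SS}(C)\propto|\det C|^{-8}\Big\langle e^{-\|Z^TC^{-1}Z\|^2}\Big\rangle_Z
=|\det C|^{-8}\Big\langle e^{2i\operatorname{Re}\operatorname{Tr}(SZ^TC^{-1}Z)}\Big\rangle_{S,Z}.
$$

Let $x_j$ and $w_a$ be the squared singular values of $C$ and $S$. Unitary invariance of $Z$ lets us put both matrices in Takagi form. The trace becomes $\sum_{j,a}(w_a/x_j)^{1/2}Z_{ja}^2$.

A standard complex Gaussian obeys $\langle e^{it\operatorname{Re}z^2}\rangle=(1+t^2)^{-1/2}$. The $Z$ average is thus

$$
\prod_{j,a}\Big(1+\frac{4w_a}{x_j}\Big)^{-1/2}=|\det C|^7\prod_{a=1}^7\det(4w_a+C^\dagger C)^{-1/2}.
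$$

The Takagi volume of $S$ gives the stated density of the $w_a$. This proves eq. (5).

### 2. Integrating out the scale

In $\int dm_0\,m_0^{-13}f_{\rm SS}(H/m_0)$, set $s=1/(4m_0^2)$. The result is $e_3^{-1/2}\Psi$, where, up to a constant,

$$
\begin{gathered}
\Psi=\int_0^\infty ds\,s^{7/2}\Big\langle\prod_{a=1}^7Q(w_a)^{-1/2}\Big\rangle_w,\\
Q(w)=w^3+se_1w^2+s^2e_2w+s^3e_3 .
\end{gathered}\tag{A.1}
$$

The $w_a$ are distributed as the eigenvalues of $\mathcal W=\mathcal Z\mathcal Z^T$, with $\mathcal Z$ a real $7\times8$ Gaussian matrix of entry variance $1/2$. The product in eq. (A.1) is $\det Q(\mathcal W)^{-1/2}$.

For a positive $7\times7$ matrix $A$, $\det A^{-1/2}$ equals the average of $(\hat n^TA\hat n)^{-7/2}$ over unit vectors. By orthogonal invariance, we may replace the product by $[Q(\mathcal W)_{11}]^{-7/2}$.

Rotations that fix the first row index bring $\mathcal Z$ to bidiagonal form [14]. Its entries $\mathcal Z_{11}^2=g_1$, $\mathcal Z_{21}^2=g_2$ and $\mathcal Z_{22}^2=g_3$ are independent gamma variables of shapes $4$, $3$ and $7/2$. With $T=g_1+g_2$,

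$$
\mathcal W_{11}=g_1,\qquad(\mathcal W^2)_{11}=g_1T,\qquad(\mathcal W^3)_{11}=g_1(T^2+g_2g_3).
$$

Substitute $g_1=\beta T$, $g_3=\omega T$ and $s=uT$. Then $Q(\mathcal W)_{11}$ is $\beta T^3$ times the bracket in eq. (6). The remaining integral $\int dT\,T^{7/2}e^{-(1+\omega)T}$ supplies $(1+\omega)^{-9/2}$ and proves eq. (6).

### 3. Bounds on the exponents

Give $w^3$ in $Q$ a coefficient $e_0\ge0$. For $e_1,e_2>0$, the integrand of eq. (A.1) is bounded by its value at $e_0=e_3=0$. Up to a constant, this value is at most

$$
\Big\langle\prod_aw_a^{-1/2}(w_a+s)^{-1/2}\Big\rangle\le
\min\Big\{s^{-7/2}\Big\langle\prod_aw_a^{-1/2}\Big\rangle,\ s^{-7/8}\Big\langle\prod_aw_a^{-7/8}\Big\rangle\Big\},
$$

where we used $w+s\ge w^{3/4}s^{1/4}$. Both averages are finite, so the bound is integrable in $s$. Hence $\Psi$ is finite and continuous for $e_0,e_3\ge0$.

Define $\mu_j=-\partial\ln\Psi/\partial\ln e_j$ for $j=0,\dots,3$. Each $\mu_j$ is the weighted mean of one half of the fraction that term $j$ contributes to $Q(w_a)$, summed over $a$. It is therefore continuous, non-negative, and positive whenever $e_j>0$.

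The four fractions sum to one, and rescaling $s$ gives a second identity:

$$
\mu_0+\mu_1+\mu_2+\mu_3=\tfrac72,\qquad \mu_1+2\mu_2+3\mu_3=\tfrac92 .\tag{A.2}
$$

Now $\nu_1=\mu_1$, $\nu_2=\mu_2$ and $\nu_3=\mu_3+\frac12$. The second identity gives the sum rule and $\nu_2<9/4$. Eliminating $\mu_3$ gives $3\mu_0+2\nu_1+\nu_2=6$, so $\nu_1<3$. At $e_3=0$, eliminating $\mu_1$ gives $\nu_2=1+\mu_0>1$. This proves eqs. (7) and (8).

Finally, rescaling $Q$ and $s$ maps $(1,e_1,e_2,e_3)$ to $(e_2/e_1^2,1,1,e_1e_3/e_2^2)$ without changing the exponents. Both ratios lie in $[0,1/3]$ by Newton's inequalities. The function $\nu_2$ is continuous and positive on this compact square, so it has a positive minimum.

## Appendix B: Lightest-mass bounds

The posterior normalizations are positive and finite, so it suffices to bound $\langle L\,\mathbf 1_{m_{\min}<x}\rangle$ under each prior. The constant $c$ may change between lines.

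### 1. Seesaw lower bound

Choose a rank-two $M$ inside the ordering region. Its Takagi factorization gives $C=YY^T$ with $Y$ of rank two, corresponding to $R=1$.

Write $Y$ as a product of $3\times2$ and $2\times3$ matrices, and perturb these factors and $R$ slightly. We can arrange that all entries of $Y$ and $R$, and the cofactor of $Y_{11}$, are nonzero. The matrix $M$ remains of rank two and in the ordering region.

Near this point, the entry densities and $L$ are bounded below, and $\det Y$ can replace $Y_{11}$ as a complex coordinate. Moreover,

$$
m_{\min}=\frac{|\det M|}{m_{\rm mid}m_{\max}}\le c\,|\det Y|^2 .
$$

The disc $|\det Y|^2<x/c$ has area proportional to $x$. This proves the first bound in eq. (10).

### 2. Direct upper bound

Configurations with $m_{\rm mid}<4x$ have $L\le cx^2$, since $\Delta m_{21}^2\le m_{\rm mid}^2$ in both orderings.

Otherwise $m_{\rm mid}\ge4m_{\min}$. Some component $i$ of the lightest Takagi vector has squared modulus at least $1/3$, so

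$$
|(M^{-1})_{ii}|\ge\frac1{3m_{\min}}-\frac2{3m_{\rm mid}}\ge\frac1{6x}.
$$

Take $i=1$; the other cases are identical. We have $1/(C^{-1})_{11}=C_{11}-z_0$, where

$$
\begin{gathered}
z_0=\mathcal N/\Delta,\qquad\Delta=C_{22}C_{33}-C_{23}^2,\\
\mathcal N=C_{33}C_{12}^2+C_{22}C_{13}^2-2C_{23}C_{12}C_{13}.
\end{gathered}
$$

The event thus requires $|C_{11}-z_0|\le\delta=cx$. For a density bounded by $c/|z|$, its probability given the other entries is at most

$$
\frac{c\,\delta^2}{\max(\delta,|z_0|)}\le c\,\delta^{1+\sigma}|z_0|^{-\sigma}.
$$

It remains to bound $\langle|z_0|^{-\sigma}\rangle$. Any disc of radius $\delta$ has probability at most $c\delta$. Therefore $\langle|C_{ij}-b|^{-\sigma'}\rangle$ is bounded uniformly in $b$ for $\sigma'<1$. Integrating first over $C_{23}$ gives

$$
\langle|\mathcal N|^{-\sigma'}\rangle\le c\,\langle|C_{12}C_{13}|^{-\sigma'}\rangle<\infty .
$$

Choose $\sigma<\sigma'<1$. All moments of $\Delta$ are finite, so Hölder's inequality bounds $\langle|z_0|^{-\sigma}\rangle$. This proves the second bound in eq. (10).

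### 3. The hierarchical limit

Gram–Schmidt orthogonalization from the third row gives $Y=\mathcal T\mathcal U$, with $\mathcal T$ upper triangular and $\mathcal U$ unitary. The squares $\mathcal T_{11}^2=\gamma_1$ and $\mathcal T_{33}^2=\gamma_3$ are independent.

Then $C=\mathcal TR'^{-1}\mathcal T^T$, where $R'=\mathcal U^*R\,\mathcal U^\dagger$ has the direct law and is independent of $\mathcal T$. Triangularity gives

$$
C_{33}=\gamma_3(R'^{-1})_{33},\qquad(C^{-1})_{11}=R'_{11}/\gamma_1 .
$$

Exchanging indices 1 and 3 leaves the law of $R'$ unchanged, which proves eq. (11). The geometric-mean factor follows from $\langle\ln\gamma_3\rangle-\langle\ln\gamma_1\rangle=1+\frac12$.

## Appendix C: Interference inequalities

### 1. Ordering of distributions

If the ratio of two densities of a real variable is increasing, their difference changes sign once. The numerator then has the larger quantiles and the larger mean of every increasing function. Applied to $\Psi$ and $e_1^6\Psi$, which respectively decrease and increase with $e_1$, this proves eq. (15). For $U_e=1$ and charges $(1,0,0)$, $\psi=\alpha_{kl}$, which gives the first case of eq. (21).

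Let $x_1\le x_2\le x_3$ now be the eigenvalues of $H^\dagger H$. Since $\|D_L\|_{\rm op}\le1$, we have $x_2\ge m_{\rm mid}^2$. The identity

$$
(x_2+x_3)e_2-x_2x_3e_1=x_1(x_2^2+x_2x_3+x_3^2)\ge0
$$

gives $e_1/e_2\le1/x_2+1/x_3\le2/m_{\rm mid}^2$. This proves eq. (14).

For $U_e=1$ and $\theta_{13}=0$, only $\cos\alpha_{12}$ enters, and $m_{\beta\beta}$ increases with it. Equation (21) follows whenever $0<K_{12}^{\rm SS}<K_{12}^{\rm dir}$ for all phases. In IO, this is eq. (14).

In NO, one eigenvalue of $H^\dagger H$ is $m_3^2$. The other two have sum

$$
\Sigma\ge m_1^2+\Delta m_{21}^2(1+2\kappa\sin^2\theta_{12}).
$$

Since $e_1=\Sigma+m_3^2$ and $e_2>m_3^2\Sigma$, we obtain $\xi_{12}<1+m_3^2/\Sigma$. This is at most $8/3$ for all $m_1$ if

$$
3\Delta m_{31}^2\le5\Delta m_{21}^2(1+2\kappa\sin^2\theta_{12}).
$$

The inputs of eq. (16) satisfy this for $\kappa\ge30.8$, and hence for $\epsilon\le0.177$.

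### 2. Reversal of the solar contrast

Put $y=\cos\alpha_{23}$ and measure masses in meV. At $m_1=0$, eq. (16) gives $A_2=2.6409$, $A_3=1.1331$ and

$$
\begin{gathered}
e_1=E+Jy,\qquad J=2\kappa^2A_2A_3=5.9848\,\kappa^2,\\
E=2604.3+159.82\,\kappa+8.2585\,\kappa^2,\\
e_2/m_3^2=75.364\,(1+0.32675\,\kappa)^2 .
\end{gathered}
$$

The first-order changes in $m_1$ are

$$
\begin{aligned}
\delta e_1&=2\kappa^2A_1(A_2\cos\alpha_{12}+A_3\cos\alpha_{13}),\\
\delta e_2&=2\kappa^2A_1(m_3^2A_2\cos\alpha_{12}+m_2^2A_3\cos\alpha_{13}).
\end{aligned}
$$

They multiply the seesaw weight by $1-\nu_1\delta e_1/e_1-\nu_2\delta e_2/e_2+o(m_1)$, and the direct weight by $1-6\delta e_1/e_1+o(m_1)$. The average over $\alpha_1$ sends $\cos^2\alpha_{12}$ to $1/2$ and $\cos\alpha_{12}\cos\alpha_{13}$ to $y/2$. This proves eq. (17), with

$$
\begin{gathered}
\Lambda_{\rm dir}=6\langle h_1\rangle_{\rm dir},\qquad\Lambda_{\rm SS}=\langle\nu_1h_1+\nu_2h_2\rangle_{\rm SS},\\
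h_1=\frac{A_2+A_3y}{E+Jy},\qquad h_2=\frac{m_3^2A_2+m_2^2A_3y}{e_2}.
\end{gathered}\tag{C.1}
$$

The averages use the $m_1=0$ laws of $y$, which obey eq. (15). Both $h_1$ and $h_2$ are positive.

The derivative of $h_1$ has the sign of $2604.3+159.82\kappa-5.691\kappa^2$. Thus $h_1$ decreases for $\kappa\ge40$, and is increasing and concave for $\kappa\le39$. Write $\xi(y)=m_3^2e_1/e_2$.

*Steep textures.* For $\epsilon\le0.15$ we have $\kappa>40$. The inequality $\xi(1)<8/3$ is equivalent to $7.21\kappa^2-28.5\kappa-2403>0$, which holds. Hence

$$
h_2/h_1\le h_2(1)/h_1(1)\le\xi(1)<\xi_* ,
$$

so $\nu_1h_1+\nu_2h_2<6h_1$ pointwise. Since $h_1$ decreases, eq. (15) gives

$$
\Lambda_{\rm SS}<6\langle h_1\rangle_{\rm SS}\le6\langle h_1\rangle_{\rm dir}=\Lambda_{\rm dir}.
$$

*Mild textures.* Wherever $h_2>2h_1$, eq. (8) gives

$$
\nu_1h_1+\nu_2h_2=\tfrac92h_1+\nu_2(h_2-2h_1)>\tfrac52h_1+h_2 .\tag{C.2}
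$$

For $\epsilon\ge0.30$ we have $\kappa<10.2$. The inequality $\xi(0)>3.55$ is equivalent to $2336.7-15.0\kappa-20.3\kappa^2>0$, which holds. Therefore

$$
h_2(y)\ge h_2(-1)=0.9872\,\xi(0)\,h_1(0)>\tfrac72h_1(0).
$$

Also $h_1(y)\le h_1(1)<1.43\,h_1(0)$, so eq. (C.2) applies for all $y$.

Since $h_1$ increases, $\Lambda_{\rm dir}\le6\langle h_1\rangle_{\rm SS}$. Concavity and $\langle y\rangle_{\rm SS}<0$ give $\langle h_1\rangle_{\rm SS}\le h_1(0)$. Together,

$$
\Lambda_{\rm SS}-\Lambda_{\rm dir}>h_2(-1)-\tfrac72h_1(0)>0 .
$$

*The value $\epsilon=0.27$.* Here $\kappa=12.717$, $E=5972.4$ and $J=967.9$. We find $h_2(-1)=1.3016\times10^{-3}$ and $h_1(1)=5.44\times10^{-4}$, so eq. (C.2) again applies.

Let $\langle\cdot\rangle_n$ denote the phase average with weight $e_1^{-n}$. Laplace's integral for the Legendre polynomials $P_n$ gives

$$
\begin{gathered}
\langle h_1\rangle_n=\frac{A_3}J-\Big(\frac{A_3E}J-A_2\Big)\frac{P_n(\zeta)}{P_{n-1}(\zeta)\sqrt{E^2-J^2}},\\
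\zeta=\frac E{\sqrt{E^2-J^2}}=1.01340 .
\end{gathered}
$$

With $P_6/P_5=1.0745$ and $P_3/P_2=1.0397$, this yields $\langle h_1\rangle_6=3.77\times10^{-4}$ and $\langle h_1\rangle_3=4.03\times10^{-4}$. Because $\nu_1<3$ and $h_1$ increases, $\langle h_1\rangle_{\rm SS}\ge\langle h_1\rangle_3$. Thus

$$
\Lambda_{\rm SS}>2.30\times10^{-3},\qquad\Lambda_{\rm dir}<2.27\times10^{-3}.
$$

This completes the proof of eq. (18).

### 3. The limit of mild hierarchy

Let $\eta=-2\ln\lambda$. Uniformly in $U_e$, we have $G=1+\eta X+O(\eta^2)$. Off the diagonal, $\widetilde G_{kl}=-\eta X_{kl}+O(\eta^2)$.

The phase-dependent terms of eq. (3) are therefore $O(\eta^2)$. The seesaw weight is a phase-independent factor, equal to a constant times $1+O(\eta)$, multiplied by

$$
1-2\eta^2\sum_{k<l}m_km_l\Big(\frac{\nu_1}{e_1}+\frac{\nu_2m_n^2}{e_2}\Big)\operatorname{Re}\big(X_{kl}^2e^{i\alpha_{kl}}\big)+O(\eta^3).
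$$

Harmonics of different pairs are orthogonal. Integrating over the phases and $U_e$ gives

$$
\langle\cos\alpha_{kl}\rangle_{\rm SS}=-\eta^2m_km_l\Big(\frac{\nu_1}{e_1}+\frac{\nu_2m_n^2}{e_2}\Big)\int d\pi\,\operatorname{Re}X_{kl}^2+O(\eta^3).
$$

The direct result is the same with $(\nu_1,\nu_2)=(6,0)$. Their ratio is eq. (19).

## References

[1] C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B **147**, 277 (1979).

[2] L. J. Hall, H. Murayama and N. Weiner, Phys. Rev. Lett. **84**, 2572 (2000).

[3] N. Haba and H. Murayama, Phys. Rev. D **63**, 053010 (2001).

[4] W. Buchmüller, V. Domcke and K. Schmitz, JHEP **03** (2012) 008, arXiv:1111.3872.

[5] Y.-C. Qiu, J.-W. Wang and T. T. Yanagida, Phys. Rev. D **108**, 115021 (2023).

[6] G. Altarelli, F. Feruglio, I. Masina and L. Merlo, JHEP **11** (2012) 139.

[7] M. Ibe, S. Shirai and K. Watanabe, JHEP **03** (2025) 150.

[8] B. Yu and R. Zhou, *Lightest-mass suppression and weaker Majorana cancellation in Froggatt–Nielsen textures*, arXiv:2611.01305.

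[9] J.-F. Fortin, N. Giasson and L. Marleau, *A probability density function for neutrino masses and mixings*, arXiv:1609.08581.

[10] J.-F. Fortin, N. Giasson and L. Marleau, *Anarchy and neutrino physics*, arXiv:1702.07273.

[11] A. J. Long, M. Raveri, W. Hu and S. Dodelson, *Neutrino mass priors for cosmology from random matrices*, arXiv:1711.08434.

[12] P. J. Forrester, *Dualities in random matrix theory*, arXiv:2501.07144.

[13] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010).

[14] I. Dumitriu and A. Edelman, J. Math. Phys. **43**, 5830 (2002).
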